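\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Higher-order quadratic variations of a Gaussian process\\
at irregularly spaced sites via Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of Loh's fixed-domain limit theorem for the
$\ell$th-order quadratic variations of a stationary Gaussian process observed
at nonequispaced sites on a line. Rolle's theorem is used:

(i) to write the covariance of two divided differences as a single value of a
derivative of the covariance function,

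(ii) to show that the leading constant in the mean is nonzero, a fact
originally checked by computer plots for $\ell\le 10$.

The proof covers all three regimes of the theorem and every order $\ell$.
Strong consistency of the associated smoothness estimator is deduced.

\medskip\noindent
\emph{AMS subject classifications.} Primary 62M30; secondary 60G15.

\noindent
\emph{Key words and phrases.} Divided difference, fixed-domain asymptotics,
Gaussian process, higher-order quadratic variation, smoothness estimation.
\end{abstract}

\section{Introduction}

The local behaviour of a stationary Gaussian process is governed by its
covariance function near the origin; cf.\ \cite{stein}. Let $X$ be such a
process on $\R$, and suppose that $K(t)=\Cov\{X(s+t),X(s)\}$ has the form
\begin{equation}\label{eq:model}
K(t)=\sum_{j=0}^{\lfloor\nu\rfloor}\beta_jt^{2j}+\beta_\nu^*G_\nu(t)+r(t)
\qquad\forall t\in\R,
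\end{equation}
where:
\begin{itemize}
\item[(i)] $\nu>0$, $\beta^*_\nu\neq0$, and for some $\tau>0$ we have
$r(t)=O(|t|^{2\nu+\tau})$ in a neighbourhood of $0$,
\item[(ii)] $G_\nu(0)=0$ and, for $t\neq0$,
\[
G_\nu(t)=\begin{cases}|t|^{2\nu},&\text{if }\nu\notin\Z,\\
t^{2\nu}\log|t|,&\text{if }\nu\in\Z.\end{cases}
\]
\end{itemize}
The Mat\'ern covariances are the best known examples, and $\nu$ measures the
smoothness of $X$.

Loh \cite{loh} estimates $\nu$ from one realization of $X$, observed at $n$
irregularly spaced sites in $[0,1]$, using sums of squared divided differences
of order $\ell$. The central result there, Theorem~1 of \cite{loh}, describes
the mean and the fluctuations of these sums in the regimes $\nu<\ell$,
$\nu=\ell$ and $\nu>\ell$. Our aim is to give a simpler proof of that theorem.
The proof in \cite{loh} expands the covariances by Taylor's formula with
integral remainder and cancels terms by an identity of Sylvester. It then
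estimates a spectral norm, a Frobenius norm and a variance in turn, and appeals
to the Hanson--Wright inequality \cite{hw}. It also needs a certain alternating
binomial sum to be nonzero. This is checked by plotting the sum as a function
of $\nu$ for each $\ell\le10$, and the first part of the theorem is restricted
accordingly.

For equispaced data, increment-based estimators of smoothness are studied by
Constantine and Hall \cite{ch}, Kent and Wood \cite{kw} and Istas and Lang
\cite{il}. In \cite{il}, the nonvanishing of the corresponding sum is a
hypothesis. Aza\"{\i}s et al.\ \cite{abln} prove it for $\nu\notin\Z$ and
general filters, using the nondegeneracy of integrated fractional Brownian
motion. It can also be derived from the strict conditional positive
definiteness of $G_\nu$ or $-G_\nu$, which rests on integral representations;
cf.\ Micchelli \cite{mic}. For nonequispaced data, Blanke and Vial \cite{bv}
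use quadratic variations of divided differences to estimate a noninteger
smoothness, under assumptions on the mean square derivatives of $X$. Loh, Sun
and Wen \cite{lsw} treat Mat\'ern fields on $\R^d$ under several designs.
Viitasaari \cite{vii} simplifies the passage from covariance estimates to
almost sure convergence for general Gaussian vectors, and observes that a bound
on the Frobenius norm can serve this purpose.

The present proof rests on two applications of Rolle's theorem. The first is
the mean value theorem for divided differences (cf.\ \cite{db}), used once in
each argument of the covariance. It replaces both the algebraic identity and
the Taylor remainders. The second is a count of zeros. The alternating sum is a
combination of $\ell$ exponentials in $\nu$, so it has at most $\ell-1$ real
zeros, and the integers $1,\dots,\ell-1$ already account for all of them. Hence
there is no other zero, and these zeros are simple. The first conclusion
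settles noninteger $\nu$ and the second settles the logarithmic case. After
this, a single covariance bound gives the variance rates for $\nu\le\ell$ and
the almost sure convergence.

The individual tools are classical. The bound on the zeros of an exponential
sum is a weak form of Laguerre's extension of Descartes' rule of signs; see
\cite{ps}, Part~V. Double divided differences of a smooth covariance function
appear in Ancona and Letendre \cite{al}. The chi-squared exponential moment
bound (cf.\ \cite{lm}) and the use of Fatou's lemma to obtain spectral moments
(cf.\ \cite{fel}, Chapter~XV) are standard. The rescaling of the sites, and the
separation of nearby from distant pairs, follow \cite{loh}. What this article
contributes is the shorter route, in particular the zero count, which we have
not seen applied to this sum.

Section~\ref{sec:qv} defines the quadratic variations and states Loh's theorem
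as Theorem~\ref{thm:main}, under slightly weaker hypotheses.
Section~\ref{sec:est} states its consequence for estimating $\nu$, which is
Theorem~2 of \cite{loh}. All proofs are in the Appendix, and they use no result
of \cite{loh}. The separate theorems of \cite{loh} on curves and deformed
lattices in $\R^2$ are not treated here.

Limits are taken as $n\to\infty$ with $\ell$ fixed, unless stated otherwise. We
write $x_n\sim y_n$ if $x_n/y_n\to1$, and $x_n\asymp y_n$ if $x_n/y_n$
eventually lies between two positive constants. The letter $C$ stands for
constants that do not depend on $n$ or on the indices of the sites.

\section{Quadratic variations of any order on a line transect}\label{sec:qv}

Fix an integer $\ell\ge1$ and $\theta\in\{1,2\}$. The process is observed at
sites $t_1<\dots<t_n$ of the following kind.

\begin{condition}\label{co:design}
The sites are $t_i=\varphi(s_i)$ with $s_i=(i-1)/(n-1)$, where $\varphi$ is
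continuously differentiable on $[0,1]$, $\varphi(0)=0$, $\varphi(1)=1$ and
$\kappa=\min_{0\le s\le1}\varphi'(s)>0$.
\end{condition}

Call $u=(u_0,\dots,u_\ell)$ a \emph{node vector} if $u_0<\dots<u_\ell$, and put
\[
a_k(u)=\frac{\ell!}{\prod_{j\neq k}(u_k-u_j)}\qquad\forall k=0,\dots,\ell.
\]
With $u^i=(t_i,t_{i+\theta},\dots,t_{i+\theta\ell})$, the $\ell$th-order
quadratic variation of \cite{loh} is
\[
V_{\theta,\ell}=\sum_{i=1}^{n-\theta\ell}(\nabla_{\theta,\ell}X_i)^2,
\qquad\text{where }\
\nabla_{\theta,\ell}X_i=\sum_{k=0}^\ell a_k(u^i)X(t_{i+\theta k}).
\]
For node vectors $u,v$ and a function $g$, define
\[
B_{u,v}(g)=\sum_{k=0}^\ell\sum_{m=0}^\ell a_k(u)a_m(v)g(v_m-u_k),
\qquad B_u(g)=B_{u,u}(g).
\]
The covariance of $\nabla_{\theta,\ell}X_i$ and $\nabla_{\theta,\ell}X_j$ is
then $B_{u^i,u^j}(K)$.

\begin{lemma}\label{la:mvt}
If $g$ is $2\ell$ times differentiable on $I=[v_0-u_\ell,\,v_\ell-u_0]$, then
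\[
B_{u,v}(g)=(-1)^\ell g^{(2\ell)}(\xi)\qquad\text{for some }\xi\in I.
\]
In particular, $B_u$ annihilates polynomials of degree less than $2\ell$, and
$B_u(t^{2\ell})=(-1)^\ell(2\ell)!$.
\end{lemma}

The contribution of $G_\nu$ to the mean is denoted, as in \cite{loh}, by
\[
f_{\theta,\ell}(\nu)=\beta_\nu^*\sum_{i=1}^{n-\theta\ell}B_{u^i}(G_\nu)
\qquad\forall\nu\in(0,\ell).
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:model} and Condition~\ref{co:design}.

\textup{(a)} Let $\nu<\ell$. Then
$E(V_{\theta,\ell})\sim f_{\theta,\ell}(\nu)\asymp n^{2\ell+1-2\nu}$. If,
moreover, $K^{(2\ell)}$ exists on $(0,1]$ and
$|K^{(2\ell)}(t)|\le Ct^{2\nu-2\ell}$ there, then
\[
\Var\{V_{\theta,\ell}/E(V_{\theta,\ell})\}=
\begin{cases}
O(n^{-1}),&\text{if }\nu<\ell-1/4,\\
O(n^{-1}\log n),&\text{if }\nu=\ell-1/4,\\
O(n^{4\nu-4\ell}),&\text{if }\nu>\ell-1/4,
\end{cases}
\]
and $V_{\theta,\ell}/E(V_{\theta,\ell})\to1$ almost surely.

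\textup{(b)} Let $\nu=\ell$. Then
$E(V_{\theta,\ell})\sim(-1)^{\ell+1}\beta^*_\ell(2\ell)!\,n\log n$. If,
moreover, $K^{(2\ell)}$ exists on $(0,1]$ and
$|K^{(2\ell)}(t)|\le C\log(2/t)$ there, then
$\Var\{V_{\theta,\ell}/E(V_{\theta,\ell})\}=O(\log^{-2}n)$.

\textup{(c)} Let $\nu>\ell$. Then $(-1)^\ell\beta_\ell>0$,
$E(V_{\theta,\ell})\sim(-1)^\ell\beta_\ell(2\ell)!\,n$, and
$\Var\{V_{\theta,\ell}/E(V_{\theta,\ell})\}$ converges to a strictly positive
limit.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains Theorem~1 of \cite{loh}. That theorem assumes
in addition that $\varphi$ is twice continuously differentiable, that
$\ell\le10$ in (a), and, for the statements on fluctuations, that $K^{(2\ell)}$
is continuous on an open interval containing $(0,1]$. In (c) it also assumes
that $K^{(2\ell)}$ is not identically zero, and concludes that the lower limit
of the variance is positive.
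\end{remark}

\subsection{Consistent estimation of $\nu$}\label{sec:est}

Suppose that a bound $M$ with $\nu\le M<\ell$ is known. For $z\in(0,M]$, let
$F_{\ell,n}(z)=f_{2,\ell}(z)/f_{1,\ell}(z)$. The factor $\beta^*_z$ cancels, so
this ratio depends only on $z$ and the sites. Let $F_{\ell,n}(0)$ be its limit
as $z\downarrow0$. The estimator $\hat\nu_{a,\ell}$ of \cite{loh} is any
minimiser over $z\in[0,M]$ of
\begin{equation}\label{eq:crit}
\{F_{\ell,n}(z)V_{1,\ell}/V_{2,\ell}-1\}^2 .
\end{equation}

\begin{theorem}\label{thm:cons}
Let $0<\nu\le M<\ell$, and assume all the hypotheses of
Theorem~\ref{thm:main}\textup{(a)}. Then $F_{\ell,n}$ is well defined and
continuous on $[0,M]$ for large $n$, and $\hat\nu_{a,\ell}\to\nu$ almost
surely.
\end{theorem}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{la:mvt}]
Let $\psi$ be $\ell$ times differentiable on $[u_0,u_\ell]$, and let $p$ be the
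polynomial of degree at most $\ell$ that agrees with $\psi$ at
$u_0,\dots,u_\ell$. By Lagrange's formula, $p^{(\ell)}$ is the constant
$\sum_ka_k(u)\psi(u_k)$. Since $\psi-p$ has $\ell+1$ zeros, Rolle's theorem
gives
\begin{equation}\label{eq:mvt}
\sum_{k=0}^\ell a_k(u)\psi(u_k)=\psi^{(\ell)}(\zeta)
\qquad\text{for some }\zeta\in[u_0,u_\ell].
\end{equation}
Apply \eqref{eq:mvt} with the nodes $v$ to $y\mapsto\sum_ka_k(u)g(y-u_k)$. This
yields $B_{u,v}(g)=\sum_ka_k(u)g^{(\ell)}(\eta-u_k)$ for some
$\eta\in[v_0,v_\ell]$. Now apply \eqref{eq:mvt} with the nodes $u$ to
$x\mapsto g^{(\ell)}(\eta-x)$.
\end{proof}

Let $\bar u=(0,1,\dots,\ell)$, so that
$a_k(\bar u)=(-1)^{\ell-k}\binom{\ell}{k}$. For any node vector $u$, put
\[
q_u(z)=\sum_{k\neq m}a_k(u)a_m(u)|u_m-u_k|^{2z}\qquad\forall z\in\R.
\]
Lemma~\ref{la:mvt} and the definition of $G_z$ give, respectively,
\begin{equation}\label{eq:q}
q_u(1)=\dots=q_u(\ell-1)=0,\qquad
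B_u(G_z)=\begin{cases}q_u(z),&\text{if }z>0,\ z\notin\Z,\\
q_u'(z)/2,&\text{if }z=1,2,\dots.\end{cases}
\end{equation}

\begin{lemma}\label{la:zeros}
The only real zeros of $q_{\bar u}$ are $1,\dots,\ell-1$, and they are simple.
Hence $B_{\bar u}(G_\nu)\neq0$ for all $\nu\in(0,\ell)$.
\end{lemma}

\begin{proof}
A sum $\sum_{j=1}^\ell\gamma_je^{\alpha_jz}$ with distinct real $\alpha_j$ and
$\gamma_\ell\neq0$ has at most $\ell-1$ real zeros, counted with multiplicity.
This is clear for $\ell=1$. For $\ell>1$, dividing by $e^{\alpha_1z}$ and
differentiating gives a sum of the same kind with $\ell-1$ terms, and by
Rolle's theorem at most one zero is lost. Now
$q_{\bar u}(z)=\sum_{j=1}^\ell\gamma_jj^{2z}$ with $\gamma_\ell=2(-1)^\ell$, and
\eqref{eq:q} already supplies $\ell-1$ zeros. This proves the first statement.
The second follows from the first and \eqref{eq:q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
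Write $V=V_{\theta,\ell}$ and $c_{ij}=B_{u^i,u^j}(K)$. Taking $\psi\equiv1$ in
\eqref{eq:mvt} shows that the Gaussian variables $\nabla_{\theta,\ell}X_i$ are
centred. So $V$ has the law of $\sum_k\lambda_kZ_k^2$, where the $\lambda_k$
are the eigenvalues of the matrix $(c_{ij})$ and the $Z_k$ are independent
standard normal variables. Thus
\begin{equation}\label{eq:moments}
E(V)=\sum_ic_{ii},\qquad\Var(V)=2\sum_k\lambda_k^2=2\sum_{i,j}c_{ij}^2.
\end{equation}
All estimates below are uniform in $i$ and $j$.

\medskip\noindent\emph{Step 1: the mean in \textup{(a)} and \textup{(b)}.}
Let $h_i=\theta\varphi'(s_i)/n\asymp n^{-1}$, and let $v^i$ be the node vector
with entries $(t_{i+\theta k}-t_i)/h_i$. Since $\varphi'$ is uniformly
continuous, $v^i\to\bar u$. Also $a_k(u^i)=h_i^{-\ell}a_k(v^i)=O(n^\ell)$, so
$B_{u^i}(r)=O(n^{2\ell-2\nu-\tau})$. For $h>0$ we have
$G_\nu(ht)=h^{2\nu}G_\nu(t)$, with an extra term $h^{2\nu}t^{2\nu}\log h$ when
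$\nu\in\Z$. Hence, by Lemma~\ref{la:mvt},
\begin{equation}\label{eq:scale}
B_{u^i}(G_\nu)=\begin{cases}
h_i^{2\nu-2\ell}B_{v^i}(G_\nu),&\text{if }\nu<\ell,\\
B_{v^i}(G_\ell)+(-1)^\ell(2\ell)!\log h_i,&\text{if }\nu=\ell,
\end{cases}
\end{equation}
and $B_{v^i}(G_\nu)\to B_{\bar u}(G_\nu)$ by continuity. By
Lemma~\ref{la:mvt} again, the polynomial in \eqref{eq:model} contributes
nothing to $c_{ii}$ if $\nu<\ell$, and a constant if $\nu=\ell$. Therefore
\begin{equation}\label{eq:diag}
c_{ii}=\begin{cases}
\beta_\nu^*h_i^{2\nu-2\ell}\{B_{\bar u}(G_\nu)+o(1)\},&\text{if }\nu<\ell,\\
(-1)^{\ell+1}\beta_\ell^*(2\ell)!\log n+O(1),&\text{if }\nu=\ell.
\end{cases}
\end{equation}
Summing over $i$ gives the mean in (b). In (a), \eqref{eq:scale} and
\eqref{eq:diag} show that $f_{\theta,\ell}(\nu)$ and $E(V)$ are both equal to
$\{A_\theta+o(1)\}n^{2\ell+1-2\nu}$, where
\begin{equation}\label{eq:A}
A_\theta=\theta^{2\nu-2\ell}\beta_\nu^*B_{\bar u}(G_\nu)
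\int_0^1\varphi'(s)^{2\nu-2\ell}\,ds.
\end{equation}
This constant is nonzero by Lemma~\ref{la:zeros}, and so it is positive because
$V\ge0$.

\medskip\noindent\emph{Step 2: the variance in \textup{(a)} and \textup{(b)}.}
Let $\omega(t)=t^{2\nu-2\ell}$ in (a) and $\omega(t)=\log(2/t)$ in (b). In both
cases $\omega$ is decreasing on $(0,1]$, and $\omega(bt)/\omega(t)$ is bounded
there for each fixed $b\in(0,1]$. We claim that
\begin{equation}\label{eq:cov}
|c_{ij}|\le C\,\omega\{(|i-j|+1)/n\}.
\end{equation}
If $|i-j|\le2\theta\ell$, this holds because the Cauchy--Schwarz inequality and
\eqref{eq:diag} give $|c_{ij}|\le C\omega(1/n)$. Otherwise, by symmetry, let
$j-i>2\theta\ell$. Lemma~\ref{la:mvt} gives
$|c_{ij}|=|K^{(2\ell)}(\xi)|\le C\omega(\xi)$, where
\[
1\ge\xi\ge t_j-t_{i+\theta\ell}\ge\kappa(j-i-\theta\ell)/n
\ge\kappa(j-i+1)/(2n).
\]
This proves \eqref{eq:cov}. By \eqref{eq:moments},
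\[
\Var(V)\le Cn\sum_{k=1}^n\omega(k/n)^2.
\]
In (a), division by $\{E(V)\}^2\asymp n^{4\ell+2-4\nu}$ leaves
$O(n^{-1}\sum_{k=1}^nk^{4\nu-4\ell})$, which gives the three stated rates. In
(b), $\Var(V)\le Cn^2\int_0^1\log^2(2/t)\,dt=O(n^2)$, while
$\{E(V)\}^2\asymp n^2\log^2n$.

\medskip\noindent\emph{Step 3: almost sure convergence in \textup{(a)}.}
The variable $W=V/E(V)-1$ has the law of $\sum_k\mu_k(Z_k^2-1)$ with
$\mu_k=\lambda_k/E(V)$, and its variance is $\sigma^2=2\sum_k\mu_k^2$. For
$|x|\le1/4$,
\[
\log Ee^{x(Z_1^2-1)}=-x-\tfrac12\log(1-2x)
=\sum_{m\ge2}\frac{(2x)^m}{2m}\le2x^2.
\]
Taking $x=\pm\mu_k/(4\sigma)$ and summing over $k$, we obtain
$Ee^{\pm W/(4\sigma)}\le e^{1/16}$. Hence
$P(|W|\ge\varepsilon)\le3e^{-\varepsilon/(4\sigma)}$ for every
$\varepsilon>0$. By Step~2, $\sigma=O(n^{-\delta})$ for some $\delta>0$, so the
Borel--Cantelli lemma gives $W\to0$ almost surely.

\medskip\noindent\emph{Step 4: part \textup{(c)}.}
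Here $K(t)=\sum_{j=0}^\ell\beta_jt^{2j}+o(t^{2\ell})$ as $t\to0$. Since $K$ is
positive definite and continuous at $0$, Bochner's theorem gives
$K(t)=\int e^{\mathrm{i}xt}\rho(dx)$ for a finite positive measure $\rho$. By
the binomial theorem and Lemma~\ref{la:mvt},
\[
\int\Bigl|\frac{e^{\mathrm{i}xh}-1}{h}\Bigr|^{2\ell}\rho(dx)
=B_{h\bar u}(K)\to(-1)^\ell(2\ell)!\,\beta_\ell\qquad\text{as }h\downarrow0.
\]
Fatou's lemma shows that $\int x^{2\ell}\rho(dx)<\infty$. By dominated
convergence, $K^{(2\ell)}$ exists and is continuous on $\R$, and
\[
(-1)^\ell K^{(2\ell)}(0)=\int x^{2\ell}\rho(dx)=(-1)^\ell(2\ell)!\,\beta_\ell.
\]
If this number were zero, $K$ would be constant. Then \eqref{eq:model} would
make a polynomial of degree at most $2\lfloor\nu\rfloor$ asymptotic to
$\beta_\nu^*G_\nu(t)$ as $t\downarrow0$. That is impossible, since
$G_\nu(t)/t^j$ tends to $0$ or $-\infty$ for each $j\le2\lfloor\nu\rfloor$.
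So $(-1)^\ell\beta_\ell>0$.

Lemma~\ref{la:mvt} now applies to every pair $i,j$, and by uniform continuity
it gives $c_{ij}=(-1)^\ell K^{(2\ell)}(t_j-t_i)+o(1)$. By \eqref{eq:moments},
$E(V)\sim(-1)^\ell\beta_\ell(2\ell)!\,n$ and
\[
\Var\{V/E(V)\}\to2\int_0^1\!\!\int_0^1
\biggl[\frac{K^{(2\ell)}\{\varphi(x)-\varphi(y)\}}{K^{(2\ell)}(0)}\biggr]^2
dx\,dy.
\]
The limit is positive because the integrand is continuous and equals $1$ on the
diagonal. The proof of Theorem~\ref{thm:main} is complete.
\end{proof}

\begin{lemma}\label{la:F}
Let $0<M<\ell$ and assume Condition~\ref{co:design}. Then $F_{\ell,n}$ is well
defined and continuous on $[0,M]$ for large $n$, and
$F_{\ell,n}(z)\to2^{2z-2\ell}$ uniformly on $[0,M]$.
\end{lemma}

\begin{proof}
Put $R_v(z)=B_v(G_z)/B_{\bar u}(G_z)$ for $0<z\le M$, and
$R_v(0)=q_v(0)/q_{\bar u}(0)$. By \eqref{eq:q},
$R_v(z)=q_v(z)/q_{\bar u}(z)$ for $z\notin\{1,\dots,\ell-1\}$, whereas at and
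near an integer $p\in\{1,\dots,\ell-1\}$,
\[
R_v(z)=\int_0^1q_v'\{p+s(z-p)\}\,ds\Big/\int_0^1q_{\bar u}'\{p+s(z-p)\}\,ds.
\]
By Lemma~\ref{la:zeros}, the denominators are nonzero, so $R_v(z)$ is jointly
continuous in $(v,z)$. Since $R_{\bar u}\equiv1$, it follows that $R_v(z)\to1$
as $v\to\bar u$, uniformly in $z\in[0,M]$.

Write $v^{\theta,i}$ for the node vector $v^i$ of Step~1. Using
\eqref{eq:scale} with $z$ in place of $\nu$, and cancelling $B_{\bar u}(G_z)$,
we get
\[
F_{\ell,n}(z)=2^{2z-2\ell}\,
\frac{\sum_{i=1}^{n-2\ell}\varphi'(s_i)^{2z-2\ell}R_{v^{2,i}}(z)}
{\sum_{i=1}^{n-\ell}\varphi'(s_i)^{2z-2\ell}R_{v^{1,i}}(z)}.
\]
The weights $\varphi'(s_i)^{2z-2\ell}$ are bounded away from $0$ and $\infty$,
and $R_{v^{\theta,i}}(z)\to1$, uniformly in $i$ and $z$. Both assertions
follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
By Theorem~\ref{thm:main}(a) and \eqref{eq:A},
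$V_{1,\ell}/V_{2,\ell}\to A_1/A_2=2^{2\ell-2\nu}$ almost surely. On this event,
Lemma~\ref{la:F} shows that \eqref{eq:crit} converges uniformly on $[0,M]$ to
$(4^{z-\nu}-1)^2$. This function is continuous and vanishes only at $z=\nu$, so
every sequence of minimisers converges to $\nu$.
\end{proof}

\end{document}
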